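\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\lir}{lir}
\newcommand{\dbl}[1]{{}^{2}#1}
\newcommand{\Z}{\mathbb{Z}}

\title[Local irregularity of 2-multigraphs]{The Local Irregularity Conjecture for 2-Multigraphs Holds up to One Star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C15, 05C07, 05C70}
\keywords{edge imbalance, locally irregular multigraph, edge decomposition, maximum cut}

\begin{document}

\begin{abstract}
A multigraph is locally irregular if the two ends of every edge have
different degrees.  Let $G\ne K_2$ be a connected simple graph, and let
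$\dbl G$ arise from $G$ by doubling every edge.  Grzelec and Wo\'zniak
conjectured that $\dbl G$ decomposes into two locally irregular multigraphs.
We prove this up to one star: $\dbl G$ decomposes into three locally irregular
multigraphs, the third of which has all its edges at a single vertex.  The
best general bound previously available was eighteen.  The proof prescribes
all color degrees modulo three along a spanning tree, and it uses a flow in a
maximum cut to separate the adjacent vertices that these residues do not
distinguish.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, while multigraphs may have parallel edges.  The
\emph{imbalance} of an edge $uv$ is $|d(u)-d(v)|$, where $d$ denotes the
degree, and a multigraph is \emph{locally irregular} if all its edges have
positive imbalance.  Schreib and Yavari~\cite{SY} showed that the imbalances of
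a locally irregular graph form a graphic sequence.  We study how an arbitrary
graph can be split into locally irregular parts.  Write $\lir(M)$ for the least
number of colors in an edge coloring of $M$ whose color classes are all
locally irregular, if there is such a coloring.

Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW} conjectured that
$\lir(G)\le3$ for every graph for which the parameter is defined.  This is the
Local Irregularity Conjecture, from which one connected graph has since had to
be excluded~\cite{SS}.  The general upper bound has been lowered from
$328$~\cite{BMT} to $220$~\cite{LPS} and recently to $18$~\cite{LMSS}.

Let $\dbl G$ be the multigraph obtained by replacing each edge of $G$ with two
parallel edges.  The Local Irregularity Conjecture for 2-multigraphs, due to
Grzelec and Wo\'zniak~\cite{GW1}, asserts that
\[
  \lir(\dbl G)\le2\qquad\text{for every connected graph }G\ne K_2.
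\]
It is known for bipartite and complete multipartite graphs~\cite{GW1}, for
cacti~\cite{GW2}, and for split and regular graphs~\cite{GOW}.  The regular case
is equivalent to the regular case of the 1-2-3 Conjecture~\cite{KLT}, which
Keusch proved for all graphs~\cite{Keusch}.  In general the best available
bound was $\lir(\dbl G)\le18$.  It follows from~\cite{LMSS} and~\cite{GW2},
because the connected graphs with undefined $\lir(G)$ are cacti~\cite{BBPW}.

We show that two colors always suffice away from one vertex, and that a third
color is needed on at most one star.

\begin{theorem}\label{thm:vertex}
Let $G$ be a connected graph and let $z\in V(G)$.  The edges of $\dbl G$ can be
colored red and blue so that every edge not incident with $z$ has positive
imbalance in its color class.
\end{theorem}

\begin{theorem}[The conjecture up to one star]\label{thm:main}
Let $G\ne K_2$ be a connected graph.  Then $\dbl G$ decomposes into three
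locally irregular multigraphs, some possibly empty, such that all edges of the
third have a common end.  In particular,
\[
  \lir(\dbl G)\le3.
\]
\end{theorem}

Thus the bound of three in the original conjecture holds once the two halves
of each edge may be colored separately.  We do not remove the last star in
general, so the two-color conjecture itself remains open.
Lemma~\ref{lem:ends} gives three situations in which the star is not needed.

Several ingredients come from work on the 1-2-3 Conjecture.  Prescribing sums
modulo three goes back to Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, and
fixing the vertices one at a time with the help of a forward edge goes back to
Kalkowski, Karo\'nski and Pfender~\cite{KKP}.  From Keusch~\cite{Keusch4,Keusch}
we take the flow in a maximum cut, and the use of an independent set whose
incident edges form a connected spanning subgraph.  The additional difficulty
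here is that an edge carrying both colors can impose two conditions.  Neither
Keusch's theorem nor its list version~\cite{WY} covers this.  We overcome it by
splitting the graph according to degrees modulo three and by a selection lemma
that chooses the colors at a vertex together with its color degrees.

\section{Preliminaries}

The only outside result we need is the following case of the feasibility
theorem for integer flows.

\begin{theorem}[Gale~\cite{Gale}]\label{thm:gale}
Let $C$ be a graph and let $g\colon V(C)\to\Z$ have sum zero.  Suppose that,
for every $X\subseteq V(C)$, at least $\sum_{v\in X}g(v)$ edges have exactly one
end in $X$.  Then some of the edges of $C$ can be oriented so that the
outdegree minus the indegree equals $g(v)$ at every vertex $v$.
\end{theorem}

A \emph{signing} of $G$ is a map $s\colon E(G)\to\{-1,0,1\}$.  It describes a
coloring of $\dbl G$: both copies of $e$ are red if $s(e)=1$, both are blue if
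$s(e)=-1$, and there is one of each color if $s(e)=0$.  With
$\sigma(v)=\sum_{e\ni v}s(e)$, the red degree of $v$ is $d_G(v)+\sigma(v)$ and
its blue degree is $d_G(v)-\sigma(v)$.

We shall also work with subgraphs, so we allow arbitrary integer functions $D$
and $\sigma$ on the vertices.  An edge $uv$ is a \emph{conflict} if
\begin{equation}\label{eq:conflict}
  \begin{aligned}
    &s(uv)\ge0\quad\text{and}\quad\sigma(v)=\sigma(u)+\bigl(D(u)-D(v)\bigr),
      \qquad\text{or}\\
    &s(uv)\le0\quad\text{and}\quad\sigma(v)=\sigma(u)-\bigl(D(u)-D(v)\bigr).
  \end{aligned}
\end{equation}
When $D=d_G$ and $\sigma$ is as above, this says exactly that some copy of $uv$
has imbalance zero in its color class.  Congruences are modulo three unless
another modulus is named.

\section{Transfer and selection}

Given a partition $(S,T)$ of the vertices of a graph, call an edge \emph{inner}
if both its ends lie in the same part.  The first lemma is a form of Keusch's
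flow argument.  It lets us move the whole effect of each inner edge to an end
of our choice.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $(S,T)$ be a maximum cut of a graph $F$.  Suppose that every inner edge $e$
has a sign $s(e)\in\{-1,0,1\}$ and a designated end, its owner.  Then $s$
extends to a signing of $F$ such that, for every vertex $v$,
\begin{equation}\label{eq:transfer}
  \sum_{e\ni v}s(e)=2\sum_{e\text{ owned by }v}s(e).
\end{equation}
\end{lemma}

\begin{proof}
Let $q(v)$ be the sum of the signs of the edges owned by $v$, minus the sum of
the signs of the other inner edges at $v$.  We need the signs of the cut edges
at $v$ to sum to $q(v)$.  Put $g=q$ on $S$ and $g=-q$ on $T$.

An inner edge makes opposite contributions to $g$ at its two ends.  Hence $g$
has sum zero, and $\sum_{v\in X}g(v)$ is at most the number of inner edges
leaving $X$.  That number is at most the number of cut edges leaving $X$, since
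otherwise moving every vertex of $X$ to the other part would enlarge the cut.
Apply Theorem~\ref{thm:gale} to the graph of cut edges.  Give sign $1$ to the
edges oriented from $S$ to $T$, sign $-1$ to those oriented from $T$ to $S$,
and sign $0$ to the unoriented ones.  The sum of these signs is $g(v)$ at
$v\in S$ and $-g(v)$ at $v\in T$, as required.
\end{proof}

The second lemma describes the choice to be made at a single vertex.  A
\emph{rule} is a set of forbidden pairs in $\Z\times\{-1,0,1\}$ of one of the
forms
\begin{align*}
  P(h,\delta)&=\{(h+\delta,0),\ (h+\delta,1),\ (h-\delta,0),\ (h-\delta,-1)\},\\
  Q(h)&=\{(h,-1),\ (h,0),\ (h,1),\ (h-6,1),\ (h+6,-1)\},
\end{align*}
where $h\in\Z$ and $\delta\in3\Z$.  If $D(u)\equiv D(v)$, then
by~\eqref{eq:conflict} the edge $uv$ is a conflict exactly when
\begin{equation}\label{eq:rule}
  \bigl(\sigma(v),s(uv)\bigr)\in P\bigl(\sigma(u),D(u)-D(v)\bigr).
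\end{equation}
Rules of the form $Q(h)$ will serve to prevent the exceptional case below.

\begin{lemma}[Selection]\label{lem:selection}
Let $m,c\in\Z$, and let $A_1,\ldots,A_k$ be rules, where $k\ge0$ and at most one
rule has the form $Q(h)$.  Then there are $t,s_1,\ldots,s_k\in\{-1,0,1\}$ such
that
\[
  x=m+t+2\sum_{i=1}^k s_i
\]
satisfies $x\equiv c$ and $(x,s_i)\notin A_i$ for all $i$, except possibly when
$k=2$, one rule is $P(m,3)$, and the other is $P(m,0)$ or $Q(m)$.
\end{lemma}

\begin{proof}
After a translation we may assume that $m=0$.  Put $M=2k+1$, and call an
integer $x\in[-M,M]$ with $x\equiv c$ a \emph{candidate}.  A rule
\emph{touches} $x$ if it contains a pair with first coordinate $x$.  A candidate
touched by no rule gives a solution.  The integers touched by one rule are
congruent modulo six.  This settles $k=0$, where there is one candidate, and
$k=1$, where there are two candidates differing by three.

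Next suppose that $k=2$ and $c\equiv0$, and that there is no solution.  The
candidates are $-3,0,3$.  One rule, say $A_1$, touches $0$ and neither of
$\pm3$, while $A_2$ touches $\pm3$ and not $0$.  If $(0,s_1)\notin A_1$ for some
$s_1$, then $s_2=-s_1$ and $t=0$ give a solution.  Hence $A_1$ is $P(0,0)$ or
$Q(0)$.  The value $3$ can be attained with $s_2=0$ and with $s_2=1$, and the
value $-3$ with $s_2=0$ and with $s_2=-1$.  So $A_2$ contains these four pairs,
and $A_2=P(0,3)$.  This is the stated exception.

In the remaining cases, $k\ge3$, or $k=2$ and $c\not\equiv0$.  We count the
candidates that give no solution.  A rule $Q(h)$ with $|h|>M$ touches at most
one candidate, so we may replace it by a rule $P(h',0)$ that is at least as
restrictive on candidates.  We therefore assume that $|h|\le M$ if a rule
$Q(h)$ occurs.

For a fixed candidate $x$, the values of $s_i$ allowed by $A_i$ form a possibly
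empty set of consecutive integers.  Call $x$ \emph{blocked} if one of these sets
is empty.  If $x$ is not blocked, the values of $t+2\sum s_i$ with all $s_i$
allowed fill an interval of integers.  In that case $x$ fails only if it lies
above or below this interval, and we call it \emph{high} or \emph{low}
accordingly.

Let $p$ be the number of rules $P(h,\delta)$ with $\delta\ne0$.  These block
nothing, so at most $k-p$ candidates are blocked.  Let $a(x)$ be the number of
these $p$ rules for which $h+\delta=x$, so that $\sum_x a(x)\le p$.  The upper
end of the interval belonging to $x$ is $M-4a(x)$, unless $Q(x+6)$ is one of the
rules.  In that event it is $M-4a(x)-2$, and $x\le M-6$.  In both cases a high
candidate satisfies
\[
  a(x)\ge1,\qquad\text{and}\qquad a(x)\ge2\quad\text{if }x\le M-4.
\]
Let $\varepsilon_{+}$ be $1$ if $M$ is a candidate and $0$ otherwise, and define
$\varepsilon_{-}$ in the same way for $-M$.  Exactly $1+\varepsilon_{+}$
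candidates exceed $M-4$, so at most $(p+1+\varepsilon_{+})/2$ are high.
Symmetrically, at most $(p+1+\varepsilon_{-})/2$ are low.  The number of failing
candidates is thus at most
\begin{equation}\label{eq:fail}
  k+1+\Bigl\lfloor\frac{\varepsilon_{+}+\varepsilon_{-}}2\Bigr\rfloor.
\end{equation}

There are at least $k+2$ candidates: there are four if $k=2$ and $c\not\equiv0$,
and at least $\lfloor(4k+3)/3\rfloor$ if $k\ge3$.  This exceeds~\eqref{eq:fail}
unless both $M$ and $-M$ are candidates.  In that case $3$ divides $4k+2$, so
$k\ge4$, and the number of candidates is $(4k+5)/3\ge k+3$.  Hence some
candidate gives a solution.
\end{proof}

\section{Signings with one free term}

Both theorems rest on the following statement.

\begin{proposition}\label{prop:rooted}
Let $H$ be a connected graph, let $z\in V(H)$, let $D,b\colon V(H)\to\Z$, and let
$c_0\in\Z$.  There are a signing $s$ of $H$ and a number $t\in\{-1,0,1\}$ such
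that, with
\begin{equation}\label{eq:sigma}
  \sigma(v)=b(v)+\sum_{e\ni v}s(e)+
  \begin{cases}
    t,&v=z,\\
    0,&v\ne z,
  \end{cases}
\end{equation}
we have $\sigma(z)\equiv c_0$ and no edge of $H$ is a conflict.
\end{proposition}

\begin{proof}
Let $L$ be the spanning subgraph of $H$ formed by the edges $uv$ with
$D(u)\equiv D(v)$.  Order its components as $L_1,\ldots,L_r$ so that $L_1$
contains $z_1=z$ and each later $L_i$ contains a vertex $z_i$ with an
$H$-neighbor in an earlier component.  Choose one such neighbor as the
\emph{parent} of $z_i$.

\smallskip
\emph{Step 1: a list of the vertices.}
We list the components in turn, building a set $R$ as we go.  Say that a vertex
has been \emph{reached} once it belongs to $R$ or has an $L$-neighbor in $R$.  To
list $L_i$, first append $z_i$ to the list and put it in $R$.  Then repeat the
following operation as long as possible.
\begin{quote}
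Among the reached vertices not yet listed, choose a vertex $v$ with $D(v)$
largest.  Append $v$, and choose an $L$-neighbor in $R$ as its parent.  Then,
while $v$ has an unreached $L$-neighbor $y$, append $y$, put it in $R$, and make
$v$ its parent.
\end{quote}
When this stops, every reached vertex is listed and all its $L$-neighbors are
reached.  So all of $L_i$ is listed.  The set $R$ is independent in $L$, and each
vertex other than $z$ comes after its parent.  Put $W=V(H)\setminus R$.  The list
has the following property.
\begin{itemize}
\item[$(\ast)$] If $v,w,u\in W$ appear in this order and $uv\in E(L)$, then
$D(w)\ge D(u)$.
\end{itemize}
Indeed, $u$ is reached and unlisted at the moment when $w$ is chosen.

For $v\ne z$, let $e_v$ be the edge from $v$ to its parent.  No such parent edge
belongs to $F=L[W]$.  We regard $t$ as the sign of a formal parent edge $e_z$,
incident with $z$ only.

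\smallskip
\emph{Step 2: residues.}
Fix a maximum cut $(S,T)$ of $F$; inner edges will always be inner edges of $F$.
Define residues $c(v)$ component by component.  Put $c(z_1)=c_0$, and for $i>1$
give $z_i$ the residue of its parent.  Inside $L_i$, give the vertices of $R$,
$S$ and $T$ the residues $c(z_i)$, $c(z_i)+1$ and $c(z_i)+2$, respectively.  We
shall arrange that
\begin{equation}\label{eq:residue}
  \sigma(v)\equiv c(v)\qquad\text{for every }v\in V(H).
\end{equation}

Assume~\eqref{eq:residue}, consider an edge $uv$, and put $\delta=D(u)-D(v)$.  If
exactly one of $\delta$ and $c(v)-c(u)$ is divisible by three, then
by~\eqref{eq:conflict} the edge is not a conflict, whatever its sign.  This
applies to all parent edges in $H$ and to all cut edges of $F$.  If neither is
divisible by three, then exactly one of
\[
  c(v)-c(u)\equiv\delta
  \qquad\text{and}\qquad
  c(v)-c(u)\equiv-\delta
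\]
holds.  The sign $-1$ excludes a conflict in the first case, and the sign $1$
does so in the second.  If both are divisible by three, then $uv$ is an inner
edge, because $R$ is independent in $L$.

Accordingly, give each edge that is neither a parent edge nor an edge of $F$ a
permanent sign that excludes a conflict.  It remains to
achieve~\eqref{eq:residue} with no conflict on an inner edge.

\smallskip
\emph{Step 3: tight vertices.}
If $uv$ is an inner edge and $u$ comes after $v$, call $u$ a \emph{follower} of
$v$.  Going through the list from its beginning, declare $v$ \emph{tight} if it
has exactly two followers $v'$ and $v^{+}$, these satisfy
\[
  D(v')=D(v),\qquad D(v^{+})=D(v)+3,
\]
and $v\ne w^{+}$ for every earlier tight vertex $w$.

Let $v$ be tight.  By definition $v^{+}$ is not tight.  By~$(\ast)$, no vertex
$w\in W$ with $D(w)=D(v)$ lies between $v$ and $v^{+}$.  It follows that $v'$
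comes after $v^{+}$, and that no later tight vertex $w$ has $w^{+}=v^{+}$.  Thus
$v\mapsto v^{+}$ is injective.

\smallskip
\emph{Step 4: the values.}
Initially every inner edge has sign $0$ and is owned by its earlier end.  We
treat the vertices from the end of the list to the beginning.  When the turn of
$v$ comes, all edges at $v$ outside $F$, apart from $e_v$, have their final
signs.  Let $m(v)$ be the sum of these signs and $b(v)$.  We choose further signs
so that
\begin{equation}\label{eq:value}
  \sigma(v)=m(v)+s(e_v)+2\sum_{e\text{ owned by }v}s(e)
\end{equation}
satisfies~\eqref{eq:residue} and no edge from $v$ to a follower is a conflict.
No later turn will change the value~\eqref{eq:value} or create a conflict on
these edges.  To the edge from $v$ to a follower $u$ we attach the rule
$P(\sigma(u),D(u)-D(v))$ of~\eqref{eq:rule}.  Lemma~\ref{lem:selection} is always
applied with $m=m(v)$ and $c=c(v)$, and the number $t$ that it supplies is used
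as $s(e_v)$.

Suppose first that $v$ is neither tight nor of the form $w^{+}$.  Apply
Lemma~\ref{lem:selection} to the rules of its followers, if any.  The exception
cannot occur, since it would make $v$ tight.

Suppose next that $v=w^{+}$ for a tight vertex $w$.  The value $h=\sigma(w')$ is
already known.  Make $v$ the owner of $vw$, attach the rule $Q(h)$ to this edge,
and apply Lemma~\ref{lem:selection} to this rule together with the rules of the
followers of $v$.  If there is a solution, use it, and note that $\sigma(v)\ne h$.
Otherwise $v$ has exactly one follower $y$, and
\begin{equation}\label{eq:idle}
  D(y)=D(v)+3,\qquad \sigma(y)=m(v)=h.
\end{equation}
In that case call $v$ \emph{idle}, and give sign $0$ to $vy$, $vw$ and $e_v$.  Then
$\sigma(v)=\sigma(y)\equiv c(y)\equiv c(v)$.  Since $\sigma(v)=\sigma(y)$ and
$D(v)\ne D(y)$, the edge $vy$ is not a conflict for any choice of its sign.

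Finally, suppose that $v$ is tight.  Write $u=v^{+}$ and $h=\sigma(v')$.  If
$s(uv)\ne0$, leave the sign and the owner of $uv$ unchanged.  The edge $uv$ is
then a conflict only if $\sigma(v)$ equals
\[
  g=\sigma(u)+3s(uv),
\]
and $vv'$ is a conflict only if $\sigma(v)=h$.  As $(\sigma(u),s(uv))\notin Q(h)$,
we have $|g-h|\ne3$.  By choosing the signs of $e_v$ and $vv'$ we can make
$\sigma(v)$ any integer in $[m(v)-3,m(v)+3]$.  This interval contains two integers
that are congruent to $c(v)$ and differ by three.  One of them is neither $g$ nor
$h$, and we take it.

If $s(uv)=0$, return the ownership of $uv$ to $v$, which does not change
$\sigma(u)$.  Apply Lemma~\ref{lem:selection} to the rules $P(h,0)$ and
$P(\sigma(u),3)$, and use a solution if there is one.  If there is none, then
$\sigma(u)=h=m(v)$, so $u$ is idle.  Let $y$ be the follower of $u$.  Make $u$ the
owner of $uv$ once more, and put
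\[
  s(uy)=1,\qquad s(uv)=-1,\qquad s(vv')=1,\qquad s(e_v)=1.
\]
The two changes at $u$ cancel, so $\sigma(u)=h$ still holds, and $uy$ is not a
conflict by the remark after~\eqref{eq:idle}.  We have
$\sigma(v)=h+3\equiv c(v)$.  A conflict on $vv'$ would require $\sigma(v)=h$, and
one on $uv$ would require $\sigma(v)=h-3$.  This completes the turn of $v$.

After the last turn, use Lemma~\ref{lem:transfer} to sign the cut edges of $F$.
By~\eqref{eq:transfer}, the values~\eqref{eq:sigma} coincide with the
values~\eqref{eq:value}.  Hence~\eqref{eq:residue} holds and no inner edge is a
conflict.  By Step~2, no other edge is a conflict either.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Apply Proposition~\ref{prop:rooted} with $H=G$, $D=d_G$ and $b=0$, and color
$\dbl G$ according to $s$.  For every $v\ne z$, the red and blue degrees of $v$ are
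$D(v)+\sigma(v)$ and $D(v)-\sigma(v)$.  The assertion follows.
\end{proof}

To deal with $z$ as well, we let a small part of the graph supply the term $t$.

\begin{lemma}\label{lem:ends}
A connected graph $G$ satisfies $\lir(\dbl G)\le2$ if it contains any of the
following:
\begin{enumerate}
\item[(a)] a leaf whose neighbor has degree two;
\item[(b)] a triangle with two vertices of degree two;
\item[(c)] a nonisolated vertex $v$ such that $G-v$ is connected and
$d_G(v)\ge d_G(u)+2$ for every neighbor $u$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply Proposition~\ref{prop:rooted} to a subgraph $H$ with $D=d_G$,
and extend the signing to $G$ so that~\eqref{eq:sigma} is the true sum of signs at
each vertex of $H$.  Only the edges outside $H$ then need to be checked.  The red
and blue degrees of $z$ are congruent to $d_G(z)+c_0$ and $d_G(z)-c_0$.  We can
therefore choose $c_0$ so that both avoid any one given residue.

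(a) Let $\ell$ be the leaf, $w$ its neighbor, and $z$ the other neighbor of $w$.
Take $H=G-\{w,\ell\}$ and $b=0$, and choose $c_0$ so that neither color degree of
$z$ is $4$.  Put $s(zw)=t$.  If $t\ne0$, put $s(w\ell)=t$.  Then $w$ and $\ell$
have degrees $4$ and $2$ in the color used, and there is no conflict.  If $t=0$,
then $w$ has larger degree than $\ell$ in both colors.  Each copy of $zw$ excludes
at most one of the three values of $s(w\ell)$, so one value remains.

(b) Let the triangle be $zw_1w_2$, where $d_G(w_1)=d_G(w_2)=2$.  Take
$H=G-\{w_1,w_2\}$ and $b=0$, and choose $c_0$ so that neither color degree of $z$
is $3$.  Give $zw_1$ and $zw_2$ distinct signs with sum $t$.  Then $w_1w_2$ is not
a conflict for any value of $j=s(w_1w_2)$.  If $t=0$, the two signs are $1$ and
$-1$, and each of $zw_1$ and $zw_2$ excludes at most one value of $j$.  If $t=1$,
we may assume that $s(zw_1)=1$ and $s(zw_2)=0$.  The red degree of $z$ is at least
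$3$, and hence at least $4$.  For $j\in\{-1,0\}$, the red degrees of $w_1$ and
$w_2$ are at most $3$, and the blue copy of $zw_2$ excludes at most one of these
two values.  The case $t=-1$ is symmetric.

(c) Take $H=G-v$, and let $z$ be a neighbor of $v$.  Let $b$ be $1$ on the other
neighbors of $v$ and $0$ elsewhere, and let $c_0=d_G(z)$.  Put $s(vz)=t$, and give
the other edges at $v$ the sign $1$.  The red degree of $v$ is at least
$2d_G(v)-2$, which exceeds the red degree of each neighbor.  If $v$ has a blue
edge, that edge goes to $z$, and the blue degree of $v$ is $1$ or $2$.  The blue
degree of $z$ is divisible by three, so there is no conflict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We call the third color green.  If $G$ is a single vertex or a star with at least
two edges, then $\dbl G$ is locally irregular.  Otherwise, deleting all leaves of
$G$ gives a connected graph $G'$ with at least two vertices.  Let $B$ be a block of
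$G'$ containing at most one cut vertex of $G'$.  Let $U$ be the nonempty set of
vertices of $B$ that are not cut vertices of $G'$.

Suppose that some $v\in U$ has $d_G(v)\ge3$.  Let $H$ be obtained from $G$ by
deleting $v$ and the leaves adjacent to it.  Then $H$ is connected and contains a
neighbor $z$ of $v$.  Color green both copies of every edge at $v$ other than $vz$.
Apply Proposition~\ref{prop:rooted} to $H$ with $b=0$ and with $D$ the degree
function of $H+vz$, and put $s(vz)=t$.  Every copy of an edge of $H$ now has
positive imbalance in its color class.  A copy of $vz$ has imbalance zero only if
its color occurs on no edge of $\dbl H$ at $z$.  Recolor every such copy green.
This changes the imbalance of no remaining red or blue edge, so the red and blue
multigraphs are locally irregular.  All green edges contain $v$, and they lead to
at least two different vertices.  Hence the green degree of $v$ exceeds that of
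every other vertex, and the green multigraph is locally irregular too.

We may now assume that every vertex of $U$ has degree two in $G$.  If $B$ is a
single edge, a vertex of $U$ has degree one in $G'$ and is therefore adjacent to a
leaf of $G$, so Lemma~\ref{lem:ends}(a) applies.  Otherwise $B$ is $2$-connected
and has at most one vertex of degree greater than two.  Thus $B$ is a cycle
$w_0w_1\cdots w_k$ with $w_1,\ldots,w_k\in U$.  If $k=2$, then
Lemma~\ref{lem:ends}(b) applies.  If $k\ge3$, color both copies of $w_0w_1$ and of
$w_1w_2$ green; they form a locally irregular multigraph with all edges at $w_1$.
In the connected graph $G-w_1$, the vertex $w_2$ is a leaf and its neighbor $w_3$
has degree two.  By Lemma~\ref{lem:ends}(a), the remaining edges of $\dbl G$
decompose into two locally irregular multigraphs.
\end{proof}

\end{document}
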